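# A linear approach to four-manifolds of positive $\sigma_2$-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chang, Gursky and Yang that a conformal four-manifold with positive Yamabe invariant and positive total $\sigma_2$-curvature carries a metric of pointwise positive $\sigma_2$-curvature. The only equations solved are linear: an eigenvalue problem for the conformal Laplacian, and the heat equation.

## Introduction

On a closed surface, one linear equation converts positive total curvature into positive curvature. If the Gauss curvature $K_0$ of $g_0$ has mean value $\bar K>0$, and $w$ solves $\Delta w=K_0-\bar K$, then $e^{2w}g_0$ has curvature $\bar Ke^{-2w}>0$. The purpose of this paper is to show that linear equations also suffice in four dimensions.

Throughout, $M$ is a closed connected four-manifold. For a metric $g$ on $M$, write $W$, $\mathrm{Ric}$ and $R$ for the Weyl, Ricci and scalar curvatures, and put $A=\mathrm{Ric}-\frac16Rg$. The role of the Gauss curvature is played by $\sigma_2(A)$, the second elementary symmetric function of the eigenvalues of $A$ with respect to $g$. Indeed, the Chern–Gauss–Bonnet formula reads

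$$8\pi^2\chi(M)=\frac14\int|W|^2\,dv+\int\sigma_2(A)\,dv. \tag{0.1}$$

Since $|W|^2dv$ is unchanged by a conformal change of metric, so is $\int\sigma_2(A)\,dv$. A second invariant of the conformal class of $g_0$ is the Yamabe invariant

$$Y(g_0)=\inf_{\phi\not\equiv0}\frac{\int(6|d\phi|^2+R_0\phi^2)\,dv_0}{\left(\int\phi^4\,dv_0\right)^{1/2}} .$$

**Theorem A.** *Suppose that $Y(g_0)>0$ and $\int\sigma_2(A_0)\,dv_0>0$. Then some smooth metric $g=e^{2w}g_0$ has $R_g>0$ and $\sigma_2(A_g)>0$.*

*More precisely, if $f\ge0$ is continuous and $\int f\,dv_0<\int\sigma_2(A_0)\,dv_0$, then $g$ can be chosen with $R_g>0$ and $\sigma_2(A_g)>e^{-4w}f$.*

The first assertion is the main theorem of Chang, Gursky and Yang [CGY-1]. By an algebraic inequality (Lemma 1.1), it gives their pinching of the Ricci curvature:

**Corollary B.** *The metric of Theorem A satisfies $0<\mathrm{Ric}<\frac12Rg$.*

The second assertion costs nothing extra. With $f=\frac\alpha4|W_0|^2$ it gives the deformation on which the sphere theorem of [CGY-2] rests:

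**Corollary C.** *If $Y(g_0)>0$, $\alpha\geq 0$ and $\int(\sigma_2(A_0)-\frac\alpha4|W_0|^2)\,dv_0>0$, then some conformal metric has $R>0$ and $\sigma_2(A)>\frac\alpha4|W|^2$.*

The original proof [CGY-1] regularizes the $\sigma_2$-equation by a fourth order term, establishes a long sequence of integral estimates, and ends with the Yamabe flow. The simplest earlier proof we know is due to Gursky and Viaclovsky [GV], who apply the continuity method to a path of fully nonlinear second order equations. It depends on gradient and second derivative estimates for those equations (see [GW], [LL]) and on the Evans–Krylov theorem. The related existence results of Ge, Lin and Wang [GLW] and of Duncan and Nguyen [DN] also pass through fully nonlinear equations. The topological consequence $b_1(M)=0$, due to Gursky [G], needs no such theory, and Wang and Wei [WW] have recently derived it from a linear principal eigenvalue problem. These arguments for $b_1(M)=0$ do not produce the metric.

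The conclusion of Theorem A is only an inequality, and we obtain it without solving any nonlinear equation. It suffices to arrange that $J[w]>N[w]$, where $J$ measures the scalar curvature of $e^{2w}g_0$ and $N$ is essentially the length of its trace-free Ricci tensor. Section 1 records two facts: $J-N$ is concave in $w$, and $\int(J^2-N^2)$ is a positive constant.

In Section 2 we use first eigenfunctions to find functions $w_k$ and constants $a_k>0$ with

$$a_{k+1}J[w_{k+1}]=a_k\,(N[w_k]+\varepsilon).$$

The integral hypothesis forces $a_k\to0$. When the $w_k$ are averaged with weights $a_k$, the resulting sum telescopes, and $J-N\ge\varepsilon$ up to an error that is small in $L^1$. In Section 3 we remove the error by applying the heat equation of $g_0$ to $e^{-w}$, which completes the proof. Section 4 notes that the more general theorem of [GV] follows in the same way.

Several ingredients have earlier sources. The plan of first finding approximate solutions and then smoothing them by a flow comes from [CGY-1], as does the use of a nowhere vanishing auxiliary term $\eta$. Convexity properties of admissible conformal factors are well known (see [V]), and Trudinger and Wang [TW, Lemma 3.7] mollify the same function $e^{-w}$. The iteration is akin to the method of Cordes [Co] and Campanato [Ca], which compares the Hessian with the Laplacian in $L^2$. The computation in Section 3 uses a familiar identity from the Harnack estimates of Li–Yau [LY] and Hamilton [H]. To our knowledge, the weighted iteration with its averaging, and the smoothing statement of Theorem 3.1, are new.

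## 1. Background

This section rewrites the conclusion of Theorem A as a scalar inequality and lists the linear theory that we use.

**a. The curvature of four-manifolds.** If $E=\mathrm{Ric}-\frac14Rg$, then $A=E+\frac1{12}Rg$, and so

$$\sigma_2(A)=\tfrac12\left((\operatorname{tr}A)^2-|A|^2\right)=\tfrac1{24}R^2-\tfrac12|E|^2. \tag{1.1}$$

**Lemma 1.1** (cf. [CGY-1, Lemma 1.2]). *If $R>0$ and $\sigma_2(A)>0$, then $0<\mathrm{Ric}<\frac12Rg$.*

*Proof.* An eigenvalue $e$ of $E$ is minus the sum of the other three, so $e^2\le3(|E|^2-e^2)$. By (1.1), $e^2\le\frac34|E|^2<\frac1{16}R^2$. The eigenvalues of $\mathrm{Ric}$ are the numbers $e+\frac14R$. ∎

**b. Conformal changes of metric.** From now on, derivatives, traces, norms and integrals are those of $g_0$ unless another metric is indicated, and $\Delta=\operatorname{tr}\nabla^2$. For a symmetric two-tensor $T$ and a one-form $\xi$, put

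$$\widehat T=\tfrac2{\sqrt3}\left(T-\tfrac14(\operatorname{tr}T)\,g_0\right),\qquad q(\xi)=\tfrac12|\xi|^2g_0-\xi\otimes\xi .$$

The trace-free part of $\xi\otimes\xi$ has length $\frac{\sqrt3}2|\xi|^2$. Hence

$$\operatorname{tr}q(\xi)=|\xi|^2,\qquad |\widehat{q(\xi)}|=|\xi|^2. \tag{1.2}$$

For $g=e^{2w}g_0$ let $P[w]=\frac12A_g$ and $J[w]=\operatorname{tr}P[w]=\frac16e^{2w}R_g$. With $P_0=\frac12A_0$ and $J_0=\frac16R_0$, the standard transformation laws are

$$P[w]=P_0-\nabla^2w-q(dw),\qquad J[w]=J_0-\Delta w-|dw|^2. \tag{1.3}$$

In particular,

$$\int J[w]\le m:=\int J_0 \tag{1.4}$$

for every $w$. Taking $\phi=1$ in the definition of $Y(g_0)$ shows that $m>0$. In this notation (1.1) becomes

$$e^{4w}\sigma_2(A_g)=\tfrac32\left(J[w]^2-|\widehat P[w]|^2\right). \tag{1.5}$$

Given $f$ as in Theorem A, fix a smooth function $\eta>0$ with $\frac32\eta^2\ge f$ and $\frac32\int\eta^2<\int\sigma_2(A_0)$. When $f=0$, a small constant will do. Define the smooth functions

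$$N[w]=\left(|\widehat P[w]|^2+\eta^2\right)^{1/2},\qquad F[w]=J[w]-N[w].$$

If $F[w]>0$, then $R_g>0$, and (1.5) gives $e^{4w}\sigma_2(A_g)>\frac32\eta^2\ge f$. *Thus Theorem A follows once we find a smooth $w$ with $F[w]>0$.*

Since $dv_g=e^{4w}dv_0$, formula (1.5) and the conformal invariance of $\int\sigma_2(A)\,dv$ give, for every $w$,

$$\int\left(J[w]^2-N[w]^2\right)=\kappa:=\frac23\int\sigma_2(A_0)-\int\eta^2>0. \tag{1.6}$$

**Lemma 1.2.** *Let $\bar w=\sum\theta_kw_k$ be a finite convex combination of smooth functions. Then*

$$J[\bar w]\ge\sum\theta_kJ[w_k],\qquad F[\bar w]\ge\sum\theta_kF[w_k].$$

*Proof.* Let $\xi_k=dw_k-d\bar w$, so that $\sum\theta_k\xi_k=0$. As $q$ is quadratic, $\sum\theta_kq(dw_k)=q(d\bar w)+\sum\theta_kq(\xi_k)$. Hence, by (1.3),

$$P[\bar w]=\sum\theta_k\left(P[w_k]+q(\xi_k)\right).$$

Now $J$ is the trace of $P$, and $N$ is the length of the pair $(\widehat P,\eta)$. By (1.2) and the triangle inequality,

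$$J[\bar w]=\sum\theta_k\left(J[w_k]+|\xi_k|^2\right),\qquad N[\bar w]\le\sum\theta_k\left(N[w_k]+|\xi_k|^2\right).$$

Both assertions follow. ∎

**c. Linear equations.** The elliptic theory we need is the existence of a first eigenfunction.

**Lemma 1.3.** *For every smooth $V>0$ there are a smooth function $w$ and a constant $a>0$ with $aJ[w]=V$.*

*Proof.* Let $\mu$ be the infimum of $\int(|d\phi|^2+J_0\phi^2)$ over all $\phi\in W^{1,2}$ with $\int V\phi^2=1$. Since $Y(g_0)>0$, Hölder's inequality gives $\mu>0$. By Rellich's theorem there is a minimizer, which we may take nonnegative. It solves the linear equation $-\Delta\phi+J_0\phi=\mu V\phi$, so it is smooth, and it is positive by the strong maximum principle. For $w=\log\phi$, (1.3) gives $J[w]=J_0-\Delta\phi/\phi=\mu V$. Take $a=1/\mu$. ∎

We also use the following classical facts about the heat operator $\Box=\partial_t-\Delta$ on a closed connected manifold (see [Ch]). For smooth $u_0$, the solution of $\Box u=0$ with $u(0)=u_0$ is smooth on $M\times[0,\infty)$ and is given by

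$$(e^{t\Delta}u_0)(x)=\int H_t(x,y)\,u_0(y)\,dv_0(y).$$

For each $t>0$ the kernel $H_t$ is continuous and strictly positive on $M\times M$. Finally, for smooth $\psi$ the maximum principle says that

$$\Box\psi\ge0\quad\Longrightarrow\quad\psi(t)\ge e^{t\Delta}\psi(0). \tag{1.7}$$

## 2. The iteration: approximate solutions

Here we obtain a fixed positive lower bound for $F$, up to an error with arbitrarily small integral. Set

$$\varepsilon=\frac{\kappa}{4m}.$$

**Theorem 2.1.** *For every $\delta>0$ there are smooth functions $w$ and $h\ge0$ such that*

$$J[w]>0,\qquad F[w]\ge\varepsilon-h,\qquad\int h<\delta. \tag{2.1}$$

By Lemma 1.3 we may choose $w_1$ with $J[w_1]>0$. Let $a_1=1$, and abbreviate $J_k=J[w_k]$ and $N_k=N[w_k]$ for $k\ge1$. Given $w_k$ and $a_k>0$, Lemma 1.3 with $V=a_k(N_k+\varepsilon)$ provides $w_{k+1}$ and $a_{k+1}>0$ such that

$$a_{k+1}J_{k+1}=a_k(N_k+\varepsilon). \tag{2.2}$$

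In particular, every $J_k$ is positive. We will need neither bounds nor convergence for the functions $w_k$, but only the following fact about the constants.

**Lemma 2.2.** *$\sum a_k^2<\infty$. In particular, $a_k\to0$.*

*Proof.* Let $b_k=a_k^2\int J_k^2$. Squaring (2.2) and using $(N_k+\varepsilon)^2\le N_k^2+2\varepsilon(N_k+\varepsilon)$, we get

$$a_{k+1}^2J_{k+1}^2\le a_k^2N_k^2+2\varepsilon\,a_ka_{k+1}J_{k+1}.$$

Integrate, applying (1.6) to the first term on the right and (1.4) to the second:

$$b_{k+1}\le b_k-\kappa a_k^2+2\varepsilon m\,a_ka_{k+1}\le b_k-\kappa a_k^2+\frac\kappa4\left(a_k^2+a_{k+1}^2\right).$$

Also, (1.6) gives $b_{n+1}\ge\kappa a_{n+1}^2$. Summing over $1\le k\le n$ therefore yields

$$\kappa a_{n+1}^2\le b_1-\kappa\sum_{k=1}^na_k^2+\frac\kappa2\sum_{k=1}^{n+1}a_k^2 .$$

That is, $\sum_{k=1}^{n+1}a_k^2\le2b_1/\kappa$ for every $n$. ∎

*Proof of Theorem 2.1.* Let

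$$s_n=\sum_{k=1}^na_k\ge1,\qquad w=\frac1{s_n}\sum_{k=1}^na_kw_k .$$

By Lemma 1.2, $J[w]>0$. By Lemma 1.2 and (2.2),

$$s_nF[w]\ \ge\ \sum_{k=1}^na_k(J_k-N_k)\ =\ \sum_{k=1}^n\left(a_kJ_k-a_{k+1}J_{k+1}+\varepsilon a_k\right)\ =\ \varepsilon s_n+J_1-a_{n+1}J_{n+1}.$$

Since $J_1>0$ and $s_n\ge1$, we have $F[w]\ge\varepsilon-h$ with $h=a_{n+1}J_{n+1}>0$. By (1.4), $\int h\le ma_{n+1}$, and by Lemma 2.2 this is less than $\delta$ for large $n$. ∎

## 3. Smoothing via the heat equation

It remains to remove the error $h$. In any fixed positive time, the heat equation turns a function that is small in $L^1$ into one that is uniformly small. We must therefore show that the lower bound $\varepsilon$ is lost at a rate which does not depend on $w$.

**Theorem 3.1.** *There is a $\delta=\delta(g_0,\eta,\varepsilon)>0$ with the following property. If smooth functions $w$ and $h\ge0$ satisfy (2.1), then there is a smooth function $\tilde w$ with $F[\tilde w]>0$.*

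The proof rests on one differential inequality.

**Proposition 3.2.** *There are constants $C_1,C_2>0$, depending only on $g_0$ and $\eta$, such that for every smooth positive solution $u$ of $\Box u=0$, the function $\Phi=uF[-\log u]$ satisfies*

$$\Box\Phi\ge C_1\Phi-C_2u. \tag{3.1}$$

*Proof.* Below, $C$ denotes constants depending only on $g_0$ and $\eta$. On tensors, $\Delta$ is the connection Laplacian. Put

$$v=-\log u,\qquad B=\nabla^2u+uP_0,\qquad p=u|dv|^2,\qquad Z=(\widehat B,\,u\eta).$$

We have $du=-u\,dv$ and $\nabla^2u=u(dv\otimes dv-\nabla^2v)$. Hence (1.3) gives $uP[v]=B-\frac12p\,g_0$, and

$$\Phi=\operatorname{tr}B-|Z|-2p. \tag{3.2}$$

We first treat $B$ and $Z$, which are linear in $u$. Since $\Box u=0$,

$$\Box B=\left(\nabla^2\Delta u-\Delta\nabla^2u\right)-2\nabla_{\nabla u}P_0-u\,\Delta P_0,\qquad \Box(u\eta)=-2\langle du,d\eta\rangle-u\,\Delta\eta .$$

By the Ricci identities, the term in parentheses is a sum of contractions of $\mathrm{Rm}_0\otimes\nabla^2u$ and $\nabla\mathrm{Rm}_0\otimes du$, where $\mathrm{Rm}_0$ is the curvature tensor of $g_0$. The maps $T\mapsto\operatorname{tr}T$ and $T\mapsto\widehat T$ commute with $\Box$. Therefore

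$$|\Box\operatorname{tr}B|+|\Box Z|\le C\left(u+|du|+|\nabla^2u|\right)\le Cu\left(1+|dv|^2+|\nabla^2v|\right). \tag{3.3}$$

Since $u\eta>0$, the function $|Z|$ is smooth, and Kato's inequality gives

$$\Box|Z|=\frac{\langle Z,\Box Z\rangle}{|Z|}-\frac{|\nabla Z|^2-\big|d|Z|\big|^2}{|Z|}\le|\Box Z|. \tag{3.4}$$

Next we treat $p$. From $\Box v=-|dv|^2$ and Bochner's formula,

$$\Box|dv|^2=-2|\nabla^2v|^2-2\,\mathrm{Ric}_0(\nabla v,\nabla v)-2\langle dv,d|dv|^2\rangle .$$

For any function $\psi$ we have $\Box(u\psi)=u\left(\Box\psi+2\langle dv,d\psi\rangle\right)$. Hence

$$\Box p=-2u\left(|\nabla^2v|^2+\mathrm{Ric}_0(\nabla v,\nabla v)\right). \tag{3.5}$$

Combining (3.2)–(3.5), we find $C_1=C_1(g_0,\eta)>0$ such that

$$\Box\Phi\ge4u|\nabla^2v|^2-C_1u\left(1+|dv|^2+|\nabla^2v|\right). \tag{3.6}$$

Finally, (1.3) and the inequality $F\le J$ control the gradient term:

$$|dv|^2=J_0-\Delta v-J[v]\le K+2|\nabla^2v|-F[v],\qquad K:=\max|J_0| .$$

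Substituting this into (3.6) gives

$$\Box\Phi\ge C_1\Phi+u\left(4|\nabla^2v|^2-3C_1|\nabla^2v|-C_1(1+K)\right).$$

Thus (3.1) holds with $C_2=\frac9{16}C_1^2+C_1(1+K)$. ∎

*Proof of Theorem 3.1.* Let $\tau=\varepsilon/(2C_2)$. Let $\lambda>0$ and $\Lambda$ be the minimum and maximum of the heat kernel $H_\tau$ on $M\times M$, and set

$$\delta=\frac{\varepsilon\lambda}{2e^{K\tau}\Lambda^2}.$$

These constants depend only on $g_0$, $\eta$ and $\varepsilon$.

Suppose that $w$ and $h\ge0$ satisfy (2.1). Adding a constant to $w$ changes neither $J[w]$ nor $F[w]$, so we may assume that $u_0=e^{-w}$ has $\int u_0=1$. Then $u(t)=e^{t\Delta}u_0$ is positive, and

$$\lambda\le u(\tau)\le\Lambda. \tag{3.7}$$

By (1.3) and the assumption $J[w]>0$,

$$\Delta u_0=u_0\left(J[w]-J_0+2|dw|^2\right)\ge-Ku_0 .$$

So $\Box(-e^{-Kt}u_0)\ge0$, and (1.7) gives

$$u_0\le e^{K\tau}u(\tau)\le e^{K\tau}\Lambda. \tag{3.8}$$

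Now let $\Phi=uF[-\log u]$. By Proposition 3.2,

$$\Box\left(e^{-C_1t}\Phi+C_2\,t\,u\right)\ge C_2\left(1-e^{-C_1t}\right)u\ge0 .$$

By (2.1), $\Phi(0)\ge\varepsilon u_0-hu_0$. Since $C_2\tau=\varepsilon/2$, a second application of (1.7) yields

$$e^{-C_1\tau}\Phi(\tau)+\frac\varepsilon2\,u(\tau)\ge\varepsilon\,u(\tau)-e^{\tau\Delta}(hu_0).$$

Using (3.7) and (3.8), we conclude that

$$e^{-C_1\tau}\Phi(\tau)\ \ge\ \frac{\varepsilon\lambda}2-\Lambda\int hu_0\ \ge\ \frac{\varepsilon\lambda}2-e^{K\tau}\Lambda^2\int h\ >\ 0 .$$

Hence $\tilde w=-\log u(\tau)$ satisfies $F[\tilde w]>0$. ∎

*Proof of Theorem A.* Take $\delta$ from Theorem 3.1. For this $\delta$, Theorem 2.1 supplies $w$ and $h$ satisfying (2.1), and Theorem 3.1 then gives a smooth $\tilde w$ with $F[\tilde w]>0$. By (1.5), the metric $g=e^{2\tilde w}g_0$ has $R_g>0$ and $\sigma_2(A_g)>e^{-4\tilde w}f\ge0$. ∎

Corollary B now follows from Lemma 1.1. Corollary C follows on taking $f=\frac\alpha4|W_0|^2$, because $|W_g|_g^2=e^{-4\tilde w}|W_0|^2$.

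## 4. An extension

Gursky and Viaclovsky prove their theorem for the whole family of tensors $A^r=\mathrm{Ric}-\frac r6Rg$ with $r\le1$. The argument above covers this family after a change of one constant.

**Proposition 4.1** ([GV, Theorem 1.1]). *Suppose that $Y(g_0)>0$, $r\le1$, and*

$$D:=\int\sigma_2(A_0)\,dv_0+\tfrac16(1-r)(2-r)\,Y(g_0)^2>0 .$$

*Then some conformal metric has $R>0$ and $\sigma_2(A^r)>0$.*

*Proof.* Let $\beta=3-2r\ge1$. For any $g=e^{2w}g_0$,

$$\sigma_2(A_g^r)=\tfrac1{24}\beta^2R_g^2-\tfrac12|E_g|_g^2=\sigma_2(A_g)+\tfrac16(1-r)(2-r)R_g^2 .$$

The Cauchy–Schwarz inequality gives $\int R_g^2\,dv_g\ge Y(g_0)^2$, so $\int\sigma_2(A_g^r)\,dv_g\ge D$.

Replace $\widehat T$ by $\beta^{-1}\widehat T$ in all the definitions. Then (1.5) becomes

$$e^{4w}\sigma_2(A^r_g)=\tfrac32\beta^2\left(J[w]^2-|\widehat P[w]|^2\right).$$

For a small constant $\eta>0$, (1.6) becomes the inequality

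$$\int\left(J[w]^2-N[w]^2\right)\ge\kappa:=\frac{2D}{3\beta^2}-\int\eta^2>0,$$

which is all that Lemma 2.2 uses. The second identity in (1.2) becomes $|\widehat{q(\xi)}|\le|\xi|^2$, which is all that Lemma 1.2 uses. In Section 3 only the values of the constants change. We again obtain a smooth $\tilde w$ with $F[\tilde w]>0$, and $e^{2\tilde w}g_0$ is the required metric. ∎

*Remark.* The method produces metrics satisfying strict inequalities. Unlike the continuity method of [GV], it does not also produce a solution of a prescribed $\sigma_2$-curvature equation.
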